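\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\codim}{codim}

\title[Irreducible matrix semigroups of given minimum rank]{The largest finite irreducible semigroups of rational matrices of given minimum rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kiefer and Ryzhikov proved that a finite irreducible semigroup of rational $n\times n$ matrices has at most $3^{n^2}$ elements. Finite matrix groups are far smaller. We show that the passage between the two is governed by the least rank $r$ of a nonzero matrix in the semigroup: for $2\le r\le n$ the maximum size is $2^{(n-r)^2/4+\Theta(n\log n)}$.

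Our main result gives the exact maximum, and all semigroups attaining it, for large $n$ and $2\le r\le n-(2+\varepsilon)\sqrt{\log_2 n}$. The formula is false if $2+\varepsilon$ is replaced by $2-\varepsilon$. The extremal semigroups are built from the signed permutation groups, except in ranks $2$, $4$ and $8$, where the Weyl groups of types $\mathsf G_2$, $\mathsf F_4$ and $\mathsf E_8$ do better. For large $n$ we also determine the largest finite irreducible semigroups that do not contain the zero matrix.
\end{abstract}

\maketitle

\section{Introduction}

A semigroup $S\subseteq\Q^{n\times n}$ is \emph{irreducible} if it leaves no subspace invariant other than $0$ and $\Q^n$. Some finite irreducible semigroups are groups, while others are much larger than any finite group of the same degree. We start with one of each kind.

\para{Two examples.}
The signed permutation matrices form an irreducible group of order $2^nn!$. For the second example, write $n=p+q$ with $p\ge1$ and $q\ge0$, and place a cube and a cross-polytope in complementary subspaces:
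\[
B_{p,q}=\bigl(\{\pm1\}^p\times\{0\}\bigr)\cup\bigl(\{0\}\times\{\pm e_1,\dots,\pm e_q\}\bigr).
\]
The matrices that map $B_{p,q}$ into itself form a finite irreducible semigroup. Each $e_j$ can be sent to any vertex of the cube, so there are more than $2^{pq}$ such matrices. Some of them have rank one.

\para{General motivation.}
Every finite matrix semigroup has a block triangular form with irreducible diagonal blocks. For this reason, size bounds for irreducible semigroups are used in the study of weighted automata and of matrix mortality~\cite{AGLSW,KR}. A bound in $n$ alone, however, cannot tell our two examples apart. The invariant that does is the \emph{minimum rank}, by which we always mean the least rank of a nonzero element.

\para{The setting of the paper.}
Let $M(n,r)$ be the maximum size of a finite irreducible semigroup in $\Q^{n\times n}$ of minimum rank $r$. For $r=n$ the nonzero elements form a group, so $M(n,r)$ connects the semigroup problem with the classical problem for groups. We ask for its value. We also ask for the maximum size of a finite irreducible semigroup that is \emph{zero-free}, i.e., does not contain the zero matrix.

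\section{Existing results and our contributions}\label{sec:results}

Logarithms are to base $2$, and implied constants are absolute. For a set $P$ of vectors, $\spn P$ is its span and $\dim P=\dim\spn P$. We call $P$ \emph{symmetric} if $P=-P$. We write $P^\vee$ for the set of linear forms on $\spn P$ that take only the values $\pm1$ on $P$, and $\End P$ for the monoid of linear maps of $\spn P$ that send $P$ into $P$. Two linear maps are \emph{congruent modulo} a subspace $U$ if the image of their difference lies in $U$.

\para{Finite matrix groups.}
Let $\mu(r)$ be the largest order of a finite subgroup of $\mathrm{GL}_r(\Q)$. Classically, $\mu(2)=12$, $\mu(3)=48$ and $\mu(r)\le(2r)!$; see~\cite[Chapter~IX]{New}. Friedland~\cite{Fri} showed that $\mu(r)=2^rr!$ for large $r$. His theorem depends on the classification of finite simple groups. Our proofs need it only for Theorem~\ref{thm:exact}, and only when $r$ is unbounded.

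\para{Finite irreducible semigroups.}
Sch\"utzenberger's trace argument~\cite{Sch} gives $|S|\le(2n+1)^{n^2}$. Kiefer and Ryzhikov~\cite{KR} proved $|S|\le3^{n^2}$. They gave examples with at least $3^{\lfloor n^2/4\rfloor}$ elements, and zero-free examples with at least $2^{2\lfloor n/2\rfloor\lfloor n/4\rfloor}$ elements. Steinberg~\cite{Ste} found a short proof of their upper bound, and lowered it to $2^{n^2}$ when the group $G$ of Section~\ref{sec:G} has odd order. None of these upper bounds decreases as the minimum rank grows.

\para{Our contributions and organisation of the paper.}
Put
\[
Z(p,q)=(2^p+2q)^q\Bigl((2p)^p+2pq+2p(p-1)q(2^p+q-1)\Bigr),\qquad Z_N=\max_{p+q=N}Z(p,q),
\]
where $p\ge1$ and $q\ge0$. We will see that $Z(p,q)=|\End B_{p,q}|$. The difference between $\log Z(p,q)$ and $pq+p\log(2p)$ is always $O(N\log N)$, and is $o(1)$ for $p\ge N/3$. Maximising over $p$ gives
\begin{equation}\label{eq:Z}
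\log Z_N=N^2/4+(N/2)\log N+O(\log^2N).
\end{equation}

Theorem~\ref{thm:upper} shows that $M(n,r)\le\mu(r)\,2^{k^2/4+O(k\log k)}$ whenever $r\ge2$ and $k=n-r\ge2$. With the constructions of Section~\ref{sec:lower} we obtain
\[
\log M(n,r)=(n-r)^2/4+\Theta(n\log n)\qquad\text{uniformly for }2\le r\le n.
\]

Our main result is Theorem~\ref{thm:exact}. Let $c_r=2^{r-1}(r-1)!$ and $\nu_r=2r$, with the exceptions
\[
\nu_2=6,\qquad \nu_4=24,\qquad \nu_8=240,\qquad c_8=2903040 .
\]
For fixed $\varepsilon>0$, large $n$ and $2\le r\le n-(2+\varepsilon)\sqrt{\log n}$, we prove
\begin{equation}\label{eq:main}
M(n,r)=1+c_r\max_{p+q=n-r+1}\Bigl(Z(p,q)+(\nu_r-2)\,p\,2^q(2^{p-1}+q)\Bigr),
\end{equation}
and we classify the extremal semigroups. The range is essentially optimal (Proposition~\ref{prop:fail}). For large $n$, the largest zero-free finite irreducible semigroup has exactly $Z_n$ elements (Theorem~\ref{thm:zerofree}).

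These statements cover the semigroups satisfying
\begin{equation}\tag{$*$}
r\ge2\quad\text{or}\quad 0\notin S .
\end{equation}
For the remaining ones, the first step of our proof gives $|S|\le3^{n^2/4+O(n\log^4n)}$ (Corollary~\ref{cor:three}).

Section~\ref{sec:G} collects the basic counting tools. Sections~\ref{sec:quad} and~\ref{sec:pencils} prove the upper bound, and Section~\ref{sec:lower} the lower bound. Section~\ref{sec:exact} closes the gap between them.

\para{Technique.}
From~\cite{KR} we take the idea of reading a matrix through blocks with values in $G\cup\{0\}$, and of bounding the choices for a block by its width and height. We first combine entropy with the reverse Minkowski theorem~\cite{RS} to confine almost all of the choices to a submatrix of area at most $(n-r)^2/4$. If $S$ satisfies~$(*)$ and is nearly this large, then $G$ must contain a reflection. The columns and rows of $S$ then contain large sets of sign vectors. We analyse these with an inequality of Kupavskii and Weltge~\cite{KW} and an anti-concentration inequality of Ferber, Jain and Zhao~\cite{FJZ}. In the extremal case the space splits, and what is left is a comparison of root systems.

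\section{The group $G$ and block counting}\label{sec:G}

Fix a finite irreducible semigroup $S\ne\{0\}$ acting on $V=\Q^n$. Let $r$ be its minimum rank, and put $k=n-r$ and $S^1=S\cup\{I\}$. Choose a (0-)minimal ideal consisting of matrices of rank at most $r$. By~\cite[Sections~3 and~4]{KR}, there are $D\in\Q^{n\times r}$ and $C\in\Q^{r\times n}$ such that $DC\in S$, $CD=I$, and
\[
G=CSD\setminus\{0\}
\]
is a finite subgroup of $\mathrm{GL}_r(\Q)$. We give $\Q^r$ a $G$-invariant rational inner product.

Put $\cA=CS^1$ and $\cB=S^1D$. Then
\[
G\cA S^1=\cA,\qquad S^1\cB G=\cB,\qquad \cB\cA\subseteq S,\qquad \cA\cB\subseteq G\cup\{0\},
\]
and $\cA\cB=G$ if $S$ is zero-free. The nonzero elements of $\cA$ and $\cB$ have rank $r$. By irreducibility, $\cB v$ spans $V$ for every nonzero $v\in\Q^r$. Applying $C$ shows that $G$ is irreducible.

The transpose of $S$ is irreducible too, and transposition exchanges $\cA$ and $\cB$. So every statement has a \emph{dual}. For instance, $u\cA$ spans $V^*$ for every nonzero row vector $u$. In particular, the elements of $\cA$ have zero common kernel.

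\subsection{Chains}
Let $\gamma(w)$ be the largest size of a subset of $\cA\cB$ whose elements either agree on a subspace of codimension at most $w$, or are congruent modulo a subspace of dimension at most $w$. The next two lemmas adapt the coupling argument of~\cite[Section~6]{KR}.

\begin{lemma}\label{lem:gamma}
We have $\gamma(1)\le3$ and $\log\gamma(w)=O(w\log(2w))$, and $\log\gamma(w)\le0.96w^2$ for $w\ge2$. Under~$(*)$, two distinct elements of $\cA\cB$ that agree on a hyperplane $H$ have the form $g,gs$, where $g\in G$ and $s\in G$ is the reflection in $H$. In particular, $(*)$ implies $\gamma(1)\le2$.
\end{lemma}

\begin{proof}
If $g,g'\in G$ are congruent modulo $U$, then the orthogonal map $g'g^{-1}$ fixes $U^\perp$ pointwise. So in both cases of the definition, the nonzero elements lie in one coset of the pointwise stabiliser of a subspace of codimension at most $w$. This stabiliser acts faithfully on the orthogonal complement. Hence $\gamma(w)\le\mu(w)+1$. The numerical bounds follow from $\mu(2)=12$, $\mu(3)=48$ and $\mu(w)\le(2w)!$.

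Under~$(*)$, two distinct elements that agree on $H$ are both invertible. The only nontrivial orthogonal map fixing $H$ pointwise is the reflection.
\end{proof}

A \emph{column chain over} a subspace $U'$ is a sequence $\beta_1,\beta_2,\dots$ in $\cB$ such that $\im\beta_j$ adds $w_j\ge1$ dimensions to $U'+\sum_{l<j}\im\beta_l$, and the final sum is $V$. We call $w_j$ the \emph{width}. Once $X|_{U'}$ and $X\beta_1,\dots,X\beta_{j-1}$ are known, $X\beta_j$ is known on a subspace of codimension $w_j$.

Dually, a \emph{row chain on} $U$ is a sequence $\alpha_1,\alpha_2,\dots$ in $\cA$ such that $\alpha_i$ has rank $h_i\ge1$ on $U\cap\bigcap_{l<i}\ker\alpha_l$, and the final intersection is zero. Chains exist by irreducibility. They satisfy $\sum w_j=\codim U'$ and $\sum h_i=\dim U$.

\begin{lemma}\label{lem:chain}
Take a row chain on $U$ and a column chain over $U'$.
\begin{itemize}
\item[(a)] A subset of $\cB$ whose elements are congruent modulo $U$ and agree on a subspace of codimension $w$ has size at most $\prod_i\gamma(\min\{h_i,w\})$.
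\item[(b)] A subset of $S$ whose elements are congruent modulo $U$ and agree on $U'$ has size at most $\prod_{i,j}\gamma(\min\{h_i,w_j\})$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a), an element $\beta$ is determined by the products $\alpha_i\beta$. Given the earlier products, the values of $\alpha_i\beta$ are congruent modulo a subspace of dimension $h_i$. They also agree on a subspace of codimension $w$. For (b), apply (a) to $X\beta_1,X\beta_2,\dots$ in turn.
\end{proof}

Take $U=\ker C$ and $U'=\im D$. Part (a) with $w=r$ and its dual show that
\begin{equation}\label{eq:border}
\text{given $CXD$, the pair $(XD,CX)$ has at most $2^{O(k\log(k+2))}$ values.}
\end{equation}
Part (b) then gives $|S|=O(|G|)$ for bounded $k$. From now on we assume that $k$ is large, and $o(\cdot)$ refers to $k\to\infty$.

\subsection{Matrices of rank greater than $r$}
Put $\Gamma=|G|/r$. Let $S^+=S$ if $r\le k$, and otherwise let $S^+$ be the set of elements of rank greater than $r$. The factor $1/r$ in the next lemma is what produces the sharp range in~\eqref{eq:main}.

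\begin{lemma}\label{lem:corner}
We have $|S\setminus S^+|\le|G|\,2^{O(k\log k)}$. For all nonzero $\alpha_0\in\cA$ and $\beta_0\in\cB$ we have $|\alpha_0S^+\beta_0|\le16k^7\Gamma$.
\end{lemma}

\begin{proof}
If $r\le k$, use $|G|+1\le2k\Gamma$. Let $r>k$. The nonzero elements of $S$ and $\cA$ have kernels of dimension at most $k<r$. So $\alpha X\beta\in G$ for all nonzero $\alpha\in\cA$, $X\in S^1$ and $\beta\in\cB$. An element $X$ of rank $r$ equals $XD(CXD)^{-1}CX$, so the first claim follows from~\eqref{eq:border}.

For the second claim we may assume $\alpha_0\beta_0=I$. Choose $\beta_1,\dots,\beta_k\in\cB$ with $\alpha_0\beta_j=I$ and $\sum_{j\ge0}\im\beta_j=V$. Choose $\alpha_1,\dots,\alpha_k\in\cA$ with $\alpha_i\beta_0=I$ and $\bigcap_{i\ge0}\ker\alpha_i=0$. Put $h_{ij}=\alpha_i\beta_j$. Then $h_{ij}-I=(\alpha_i-\alpha_0)\beta_j$ has rank at most $k$. Let $\Sigma=\sum_{i,j}\im(h_{ij}-I)$, so that $\Sigma^\perp$ is the common fixed space of the $h_{ij}$. Each $\alpha_i-\alpha_0$ has image in $\Sigma$, and each $\beta_j-\beta_0$ vanishes on $\Sigma^\perp$.

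Let $X\in S^+$ and $g=\alpha_0X\beta_0$. We claim that $g\Sigma\cap\Sigma\ne0$. The matrix $X'=X\beta_0g^{-1}\alpha_0X\in S$ has rank $r$, so it differs from $X$. Choose $i,j$ such that $g_1=\alpha_iX\beta_j$ and $g_2=\alpha_iX'\beta_j$ differ. Since $\alpha_0X=\alpha_0X'$ and $X\beta_0=X'\beta_0$,
\[
g_1-g_2=(\alpha_i-\alpha_0)(X-X')(\beta_j-\beta_0).
\]
The orthogonal maps $g_1$, $g_2$ and $g_3=\alpha_iX\beta_0$ agree on $\Sigma^\perp$, so $g_1\Sigma=g_2\Sigma=g_3\Sigma$. This space contains $\im(g_1-g_2)$, which is a nonzero subspace of $\Sigma$. The claim follows because $g$ and $g_3$ are congruent modulo $\Sigma$.

It remains to count such $g$, and we may assume $\Sigma\ne0$. The operator $Y=\sum_{i,j\ge1}(2I-h_{ij}-h_{ij}^{-1})$ is positive semidefinite, with image $\Sigma$ and trace at most $4k^3$. Elements of $G$ have integer traces. So $\tr(YgYg^{-1})$ is a nonnegative integer, and it is positive if $g\Sigma\cap\Sigma\ne0$.

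Let $\bar Y$ be the average of $gYg^{-1}$ over $G$. By Schur's lemma its minimal polynomial is irreducible over $\Q$. Its degree is at most $k$, because $\bar Y$ preserves each $\im(h_{ij}-I)$. So each eigenvalue of $\bar Y$ has multiplicity at least $r/k$, and is therefore at most $(k/r)\tr Y$. The proportion of $g$ with $g\Sigma\cap\Sigma\ne0$ is thus at most $\tr(Y\bar Y)\le16k^7/r$.
\end{proof}

\section{Upper bound: the quadratic term}\label{sec:quad}

Put $t=\log^4k$, and write $\mathbf H$ for Shannon entropy. We use the following theorem of Regev and Stephens-Davidowitz.

\begin{theorem}[\cite{RS}]\label{thm:RS}
Let $L$ be a Euclidean lattice of rank at most $k$ all of whose sublattices have determinant at least $1$. With $\tau=10(\log k+2)$ we have $\sum_{y\in L}\exp(-\pi\tau^2|y|^2)\le3/2$.
\end{theorem}

By Poisson summation, the same bound holds for every translate of $L$. The subspace in the next lemma is a step of the canonical filtration of a lattice~\cite{Gra}.

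\begin{lemma}\label{lem:lattice}
Let $\dim W=k$. Let $A\subseteq W^*$ and $B\subseteq W$ be finite spanning sets such that all $a(b)$ are integers of size $O(1)$. Let $y_1,\dots,y_k$ be random elements of $B$. Then there is a subspace $U$ such that $A$ has at most $2^{O(t)}$ restrictions to $U$, and
\[
\sum_j\mathbf H(y_j+U\mid y_j+U')\le\frac k{16}\dim(U'/U)+k\qquad\text{for every subspace }U'\supseteq U.
\]
\end{lemma}

\begin{proof}
Give $W^*$ the Euclidean norm defined by
\[
|a|^2=\frac1k\sum_j\mathbb E\,a(y_j)^2+\frac1{|B|}\sum_{b\in B}a(b)^2,
\]
and give $W$ the dual norm. The elements of $A$ have norm $O(1)$. Let $L$ be the lattice generated by $B$, and put $\theta=10\tau$. Choose a rational subspace $U$ minimising $\det(L\cap U)/\theta^{\dim U}$. It exists because only finitely many sublattices have determinant below a given bound.

By minimality, every rank-$m$ sublattice of $L/(L\cap U)$ has determinant at least $\theta^m$. Likewise, every rank-$m$ sublattice of the dual lattice $(L\cap U)^*$ has determinant at least $\theta^{-m}$. The restrictions of $A$ are vectors of norm $O(1)$ in this dual lattice. By Theorem~\ref{thm:RS} there are at most $2^{O(\tau^2\theta^2)}=2^{O(t)}$ of them.

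Let $z_j$ be the orthogonal projection of $y_j$ onto the orthogonal complement of $U$ in $U'$. Our choice of norm gives $\sum_j\mathbb E|z_j|^2\le k\dim(U'/U)$. Given $y_j+U'$, the vector $z_j$ determines $y_j+U$ and lies in a translate of $(L\cap U')/(L\cap U)$. Apply Gibbs' inequality $\mathbf H(z)\le\mathbb Ef(z)+\log\sum_x2^{-f(x)}$ on this translate. By Theorem~\ref{thm:RS},
\[
\mathbf H(y_j+U\mid y_j+U')\le\frac{\pi\tau^2}{\theta^2\ln2}\,\mathbb E|z_j|^2+\log\frac32\le\frac1{16}\,\mathbb E|z_j|^2+1 .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:container}
Suppose $|S^+|>\Gamma2^{k^2/4}$. Then there are subspaces $U\subseteq U'$, and a set $F\subseteq S$ whose elements are congruent modulo $U$ and agree on $U'$, with the following property. If $p=\dim U$, $q=\codim U'$ and $e=k-p-q$, then $e\ge0$ and
\[
\log(|S^+|/\Gamma)\le\log|F|+ek/8+O(kt).
\]
\end{proposition}

\begin{proof}
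By Lemma~\ref{lem:corner} and~\eqref{eq:border}, the pair $(XD,CX)$ takes at most $\Gamma2^{O(k\log k)}$ values on $S^+$.

\emph{Bounded integer coordinates.} Fix an absolute constant $w_0$ such that $\log\gamma(w)\le w^2/5$ for $w>w_0$. If $\gamma(w_0)=1$, then Lemma~\ref{lem:chain}(b) gives $|S^+|\le\Gamma2^{k^2/5+O(k\log k)}$, contrary to the hypothesis. So some difference $N$ of two elements of $\cA\cB$ has rank $w$ with $1\le w\le w_0$.

Let $\Lambda\subseteq\Q^r$ be a $G$-invariant lattice, and put $\Lambda_1=\Lambda/(\Lambda\cap\ker N)$. Since $\|N\|\le2$, we have $\det(N\Lambda)\le2^w\det\Lambda_1$. Minkowski's first theorem gives nonzero $v\in N\Lambda\subseteq\Lambda$ and $u\in\Lambda_1^*\subseteq\Lambda^*$ with $|u||v|\le2w$. So $ugv$ is an integer of size $O(1)$ for all $g\in G$.

Let $W=\ker C$ and $\Pi=I-DC$. The sets $A=u\cA|_W$ and $B=\Pi\cB v$ span $W^*$ and $W$. Their products $u\alpha\beta v-u(\alpha D)(C\beta)v$ are integers of size $O(1)$.

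\emph{The entropy count.} Choose $a_1,\dots,a_k\in u\cA$ restricting to a basis of $W^*$. Choose $b_1,\dots,b_k\in\cB v$ forming a basis of $V$ modulo $\im D$. Let $X$ be uniform in $S^+$. Lemma~\ref{lem:lattice} for the vectors $\Pi Xb_j\in B$ gives a subspace $U_-\subseteq W$. The same lemma for the forms $a_iX|_W\in A$ gives a subspace of $W^*$, which we write as the annihilator of $U_+\subseteq W$. Set
\[
U=U_-\cap U_+,\qquad U'=\im D+U_-+U_+ .
\]
Then $e=\dim(U_-+U_+)-\dim U\ge0$. Reveal the following data in order, for all $i$ and $j$.
\begin{enumerate}
\item $XD$ and $CX$. Their entropy is at most $\log\Gamma+O(k\log k)$.
\item $a_iX|_{U_-}$ and $\Pi Xb_j+U_+$. Each has at most $2^{O(t)}$ values, so their entropy is $O(kt)$.
\item $a_iX|_{U_+}$ and $\Pi Xb_j+U_-$. We already know $a_iX|_U$ and $\Pi Xb_j+U_-+U_+$. So their conditional entropy is at most $2(ek/16+k)$.
\end{enumerate}
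Let $F$ be a largest subset of $S^+$ on which all these data are constant. The stated inequality follows from $\mathbf H(X)=\log|S^+|$.

Let $\Delta$ be a difference of two elements of $F$. Then $\Delta D=0$ and $\im\Delta\subseteq W$. All $a_i\Delta$ vanish on $U_-+U_+$, so $\Delta$ vanishes on $U'$. All $\Delta b_j=\Pi\Delta b_j$ lie in $U$, so $\im\Delta\subseteq U$.
\end{proof}

\begin{corollary}\label{cor:three}
If $r=1$, then $|S|\le3^{n^2/4+O(n\log^4n)}$.
\end{corollary}

\begin{proof}
Here $S^+=S$ and $\Gamma\le2$. If Proposition~\ref{prop:container} does not apply, we are done. Otherwise use $|F|\le3^{pq}$, from Lemma~\ref{lem:chain}(b), and $pq\le(k-e)^2/4\le k^2/4-ek/4$.
\end{proof}

\section{Upper bound: the lower-order terms}\label{sec:pencils}

\subsection{Sets of sign vectors}
We need four facts. The first is usually credited to Odlyzko~\cite{Odl}.
\begin{itemize}
\item[(S1)] An affine subspace of dimension $j$ contains at most $2^j$ points of $\{\pm1\}^N$.
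\item[(S2)] A linear form with at least two nonzero coefficients lies in a prescribed two-element set on at most $3/4$ of $\{\pm1\}^N$. Indeed, $\pm c_1\pm c_2$ takes at least three values if $c_1c_2\ne0$. So if $\ell\ne0$ and $c+\ell(x)\in\{\pm1\}$ on more than $3/4$ of the cube, then $c=0$ and $\ell=\pm x_i$ for some $i$.
\item[(S3)] If symmetric sets $A$ and $P$ span dual spaces of dimension $N\ge1$, and all $a(b)$ equal $\pm1$, then $|A||P|\le2N\,2^N$.
\item[(S4)] If an $m\times N$ matrix $\Theta$ has four disjoint sets of $m$ independent columns, then $\Theta x$ takes each value on at most a fraction $(3/8)^m$ of $\{\pm1\}^N$.
\end{itemize}
Fact (S4) is the case of four classes of the Hal\'asz-type inequality in~\cite{FJZ}. Fact (S3) restates the theorem of~\cite{KW}: spanning sets of $\mathbb R^j$ with all scalar products in $\{0,1\}$ have sizes with product at most $(j+1)2^j$. To deduce (S3), fix $a_0(b_0)=1$ and apply that theorem, with $j=N-1$, to the sets $\{(a_0-a)/2:a(b_0)=1\}$ and $\{b-b_0:a_0(b)=1\}$.

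For nonempty $P\subseteq\{\pm1\}^N$, define the \emph{deficiency} $\delta(P)=\dim P-\log|P|\ge0$. If $P$ is symmetric, (S3) gives $|P^\vee|\le2\dim P\cdot2^{\delta(P)}$. For small deficiency, discarding a few points gives a better bound.

\begin{lemma}\label{lem:stab}
Let $P_1\subseteq\{\pm1\}^N$ be symmetric and spanning, and let $\theta\ge\max\{1,\delta(P_1)\}$. There is a symmetric $P\subseteq P_1$ with $|P|\ge(1-2^{-\theta})|P_1|$ such that $P_1^\vee$ has at most $2N+O(\theta^2)2^{\delta(P)}$ restrictions to $\spn P$.
\end{lemma}

\begin{proof}
Call a form \emph{$c$-sparse} if it has at most $c$ nonzero coefficients. We build a space $Y$, spanned by $O(\theta)$ elements of $P_1^\vee$, modulo which every element of $P_1^\vee$ is $1$-sparse. The values of the forms in such a space partition $P_1$ into at most $2^{\dim Y}$ \emph{fibres}.

Choose $a_1,\dots,a_m\in P_1^\vee$ whose coefficient matrix has four disjoint sets $I_1,\dots,I_4$ of $m$ independent columns, with $m$ maximal. By (S4), $2^{-\theta}\le2^m(3/8)^m$, so $m=O(\theta)$. Let $Y$ be spanned by the $a_i$ and the coordinates in $I=\bigcup I_l$. Suppose some $a\in P_1^\vee$ is not $3$-sparse modulo $Y$. For each $l$, subtract a combination of the $a_i$ from $a$ to clear the columns $I_l$. The result has at least four nonzero coefficients outside $I$. So we can enlarge the four sets by distinct columns and add the row $a$, contradicting maximality.

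Suppose now that each $a\in P_1^\vee$ has a $c$-sparse representative modulo $Y$, where $c\in\{2,3\}$. Among those representatives with exactly $c$ nonzero coefficients, take a maximal family with disjoint supports, say of size $m'$. Each member takes at most two values on a fibre. By (S2), $2^{-\theta}\le2^{\dim Y}(3/4)^{m'}$, so $m'=O(\theta)$. Adding the coordinates in these supports to $Y$ lowers $c$ by one. Two such steps give the required $Y$.

Let $P$ be the union of the fibres with at least $2^{-\dim Y-\theta}|P_1|$ points. It is symmetric and has the stated size. Select between $1$ and $\dim Y+1$ of these fibres so that any form in $Y$ vanishing on them vanishes on $P$. Each has at least $2^{N-O(\theta)}$ points, so only $O(\theta)$ coordinates are constant on it. Let $Y'$ be spanned by $Y$ and the coordinates that are constant on some selected fibre. Then $\dim Y'=O(\theta^2)$.

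Let $a\in P_1^\vee\setminus Y'$ and write $a=\lambda x_i+y$ with $y\in Y$. Then $\lambda\ne0$, and $x_i$ takes both signs on each selected fibre. This forces $y=0$ on those fibres and $\lambda=\pm1$. So $a=\pm x_i$ on $P$, which accounts for at most $2N$ restrictions.

The restrictions of $P_1^\vee\cap Y'$ span a space of dimension $j=O(\theta^2)$. By (S1), the image of $P$ in its dual has at least $2^{j-\delta(P)}$ points. By (S3), there are at most $2j\,2^{\delta(P)}$ such restrictions.
\end{proof}

\subsection{Pencils}
Assume~$(*)$ for the rest of this section. Let $s\in G$ be a reflection with fixed hyperplane $H$ and root $v$, so that $v\ne0$ and $sv=-v$. A \emph{column pencil with mirror $H$} is a nonempty set $\cF\subseteq\cB\setminus\{0\}$ with $\cF s=\cF$ whose elements agree on $H$. Its \emph{root set} is the symmetric set $P=\cF v$, and $|P|=|\cF|$. Row pencils and their root sets in $V^*$ are defined dually.

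Any set of at least two elements of $\cB$ that agree on a hyperplane lies in a pencil with that mirror. Indeed, some $\alpha\in\cA$ separates two of them, and Lemma~\ref{lem:gamma} applies.

Fix $\beta_0\in\cF$. Let $\alpha\in\cA$ and $g=\alpha\beta_0$. By Lemma~\ref{lem:gamma}, $\alpha\cF=\{g,gs\}$. If $g=0$, then $\alpha$ vanishes on $\spn P$. Otherwise there is $a_\alpha\in P^\vee$ with $a_\alpha(\beta_0v)=1$ and
\begin{equation}\label{eq:pencil}
\alpha z=a_\alpha(z)\,gv\qquad(z\in\spn P).
\end{equation}
Let $A_P$ be the set of all forms $\pm a_\alpha$, and put $\widehat P=\sum_{\beta\in\cF}\im\beta$. Since $\cA$ has zero common kernel, we obtain the following.
\begin{itemize}
\item[(P1)] $\widehat P=\beta_0H\oplus\spn P$ has dimension $r-1+\dim P$. Each $\alpha\in\cA$ has rank at most one on $\spn P$. The restriction $\alpha|_{\widehat P}$ is determined by $\alpha\beta_0$ and, if this is nonzero, by $a_\alpha$.
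\item[(P2)] $A_P$ spans $\spn P^*$. In coordinates chosen from $A_P$ we have $P\subseteq\{\pm1\}^{\dim P}$. So (S1) applies to $P$, and $|A_P|\le2\dim P\cdot2^{\delta(P)}$.
\item[(P3)] If $R$ is a row root set and $X\in S^1$, then the numbers $aXb$ with $a\in R$ and $b\in P$ all have the same absolute value.
\end{itemize}
For (P3), note that changing $b$ affects only the sign by~\eqref{eq:pencil}, and dually for $a$.

\subsection{Two large pencils}
Until Theorem~\ref{thm:upper}, assume also that $|S^+|>\Gamma2^{k^2/4}$. Take $U,U',F,p,q,e$ from Proposition~\ref{prop:container}.

\begin{lemma}\label{lem:two}
We have $p+q=k-O(t)$ and $p,q=k/2+o(k)$. There are a column root set $Q$ and a row root set $R$ with
\[
\log|Q|,\ \dim Q=p+O(t),\qquad \log|R|,\ \dim R=q+O(t),
\]
such that the pairing between $\spn R$ and $\spn Q$ has rank at most two.
\end{lemma}

\begin{proof}
Lemmas~\ref{lem:gamma} and~\ref{lem:chain} give $\log|F|\le pq$. Therefore
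\[
k^2/4-ek/8-O(kt)\le\log|F|\le pq\le k^2/4-ek/4 .
\]
So $e=O(t)$, $p,q=k/2+o(k)$ and $\log|F|\ge pq-O(kt)$.

Take a column chain over $U'$. Let $N_j$ be the largest number of values of $X\beta_j$, for $X\in F$, when the earlier products are fixed. Since $|F|\le\prod N_j$ and $\sum w_j=q$, some $j$ has $\log N_j\ge w_j(p-O(t))$. If $w_j\ge2$, then Lemmas~\ref{lem:gamma} and~\ref{lem:chain}(a) give $\log N_j\le0.96\,pw_j$. So $w_j=1$.

These $N_j$ values agree on a hyperplane and are congruent modulo $U$. Together with their multiples by the reflection, they form a pencil whose root set $Q$ lies in $\pm b+U$ for some $b$. Dually we find $R\subseteq\pm a+(U')^\perp$ with $\log|R|\ge q-O(t)$. The claims follow from (S1) and $U\subseteq U'$.
\end{proof}

Fix an element $\alpha_0$ of the row pencil of $R$. Let $K=\ker\alpha_0\cap R^\perp$ be the common kernel of that pencil. By the dual of (P1),
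\[
\dim K=k+1-\dim R=p+O(t).
\]
The space $K\cap\spn Q$ has codimension at most $3$ in $\spn Q$, and hence codimension $O(t)$ in $K$. Fix a row chain $\alpha_1,\dots,\alpha_m$ on $K$.

\begin{lemma}\label{lem:K}
\begin{itemize}
\item[(a)] We have $m=p+O(t)$.
\item[(b)] At most $2^{p+O(t^2)}$ elements $\beta\in\cB$ have a given value of $\alpha_0\beta$.
\item[(c)] Every column root set meets at most $2^{O(t)}$ cosets of $K$, and so has at most $2^{p+O(t)}$ points.
\end{itemize}
\end{lemma}

\begin{proof}
Each $\alpha_i$ has rank at most one on $K\cap\spn Q$. So $\dim K-O(t)\le m\le\dim K$, proving (a). It follows that $\sum(h_i-1)=O(t)$ and $\sum h_i^2\le p+O(t^2)$.

By the duals of (P1) and (P2), the elements with a given value of $\alpha_0\beta$ form at most $|A_R|\le2^{O(t)}$ congruence classes modulo $K$. Now (b) follows from Lemma~\ref{lem:chain}(a). Part (c) follows because $\alpha_0\beta$ takes at most two values on a pencil.
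\end{proof}

\begin{lemma}\label{lem:restrict}
Let $P$ be the root set of a pencil containing $\beta_0$, with $|P|\ge2^{p-O(t)}$. Put $d=\dim P$ and $\sigma=t+\delta(P)$.
\begin{itemize}
\item[(a)] For $X\in S$, the induced map $\spn P\to V/K$ has rank $O(\sigma)$. Given $\alpha_0X\beta_0$, there are at most $2^{O(\sigma^2)}$ possibilities for it.
\item[(b)] The set $S^+$ has at most $\Gamma|A_P|^d2^{O(\sigma^2)}$ restrictions to $\widehat P$.
\end{itemize}
\end{lemma}

\begin{proof}
Note that $d=p+O(\sigma)$ and $\log|A_P|=O(\sigma)$.

(a) The induced map is determined by $\alpha_0X|_{\spn P}$ and the matrix $(aXb)_{a\in R,\,b\in P}$. The former has rank at most one and, given $\alpha_0X\beta_0$, at most $|A_P|$ values. By (P3), the latter is $c$ times a sign matrix, where $c\ge0$ is determined by $\alpha_0X\beta_0$.

Suppose $c\ne0$, and let $\rho$ be the rank of the sign matrix. By~\eqref{eq:pencil} and its dual, its rows belong to $A_P$ and its columns to $A_R$. By (S1) it has at least $2^{\rho-\delta(P)}$ distinct columns. Hence $\rho\le\delta(P)+\log|A_R|=O(\sigma)$. A matrix of rank $\rho$ is determined by $\rho$ independent rows, $\rho$ independent columns, and the $\rho\times\rho$ submatrix in which they meet. This leaves at most $(|A_P||A_R|2^\rho)^\rho\le2^{O(\sigma^2)}$ possibilities for each $\rho$.

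(b) The restriction of $X$ is determined by $X\beta_0$, the map in (a), and those forms $a_{\alpha_iX}$, $1\le i\le m$, that are defined. By Lemmas~\ref{lem:corner} and~\ref{lem:K}(b), $X\beta_0$ has at most $\Gamma2^{p+O(t^2)}$ values. The forms have at most $(|A_P|/2)^m$ values. Multiply, and use $m,p=d+O(\sigma)$.
\end{proof}

\subsection{A largest pencil}
Let $B$ and $A$ be the root sets of a largest column pencil and a largest row pencil. Put $T=t^3$. We show that one of the two sets is concentrated in a subspace of about half the dimension.

\begin{lemma}\label{lem:dichotomy}
After transposing $S$ if necessary, $B$ has a symmetric subset $P_1$ with $|P_1|\ge(1-2^{-T/2})|B|$ and $\dim P_1\le p+O(T)$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:two} is self-dual, so we may use the dual of Lemma~\ref{lem:K}. Partition $A$ into \emph{classes} according to the restriction to $\widehat Q$. There are at most $2^{O(t)}$ classes. Let $L\subseteq\widehat Q^\perp$ be spanned by the differences within classes. Since $|A|\ge|R|$ and $\dim\widehat Q^\perp=q+O(t)$, (S1) gives $\dim L=q+O(t)$.

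Put $K_1=K\cap L^\perp$. As $L$ vanishes on $K\cap\spn Q$, the space $K_1$ is cut out of $K$ by $O(t)$ of those differences. By (P3), each difference takes at most three values on $B$. So $\dim K_1=p+O(t)$, and the cosets of $K_1$ partition $B$ into at most $2^{O(t)}$ \emph{classes}.

Let $P_1$ be the union of the classes of $B$ with at least $2^{\dim K_1-T}$ points. Let $R_1$ be the union of the classes of $A$ with at least $2^{\dim L-T}$ points. Both are symmetric, and both omit at most a fraction $2^{-T/2}$. It suffices to show that $\dim P_1\le p+O(T)$ or $\dim R_1\le q+O(T)$.

The space $L^\perp$ has dimension $r+p+O(t)$. It contains the $r$-dimensional image of an element $\beta$ of the pencil of $Q$. Some $\alpha\in\cA$ is injective on $\im\beta$, so $\dim(\im\beta\cap\spn B)\le1$ by (P1). Hence $\dim(\spn B\cap L^\perp)\le p+O(t)$. Likewise $K_1^\perp$ contains the row space of $\alpha_0$, and so $\dim(\spn A\cap K_1^\perp)\le q+O(t)$.

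Let $\ell=\lfloor2T\rfloor+1$. If both desired bounds fail, there are thus $b_1,\dots,b_\ell\in P_1$ that are independent as forms on $L$, and $a_1,\dots,a_\ell\in R_1$ that are independent as forms on $K_1$. By (S1), the differences in the class of $b_j$ span a subspace of codimension at most $T$ in $K_1$. So at most $T$ of the $a_i$ are constant on that class. Dually, at most $T$ of the $b_j$ are constant on the class of $a_i$.

Since $\ell^2>2T\ell$, there are $i,j$, and elements $a$ and $b$ in the classes of $a_i$ and $b_j$, with $a_ib\ne a_ib_j\ne ab_j$. Put $c=a_ib_j$. By (P3), $c\ne0$ and $a_ib=ab_j=-c$. But $(a-a_i)(b-b_j)=0$, so $ab=-3c$. This contradicts (P3).
\end{proof}

\subsection{The overall count}\label{sub:count}
Since $|B|\ge|Q|$, we have $\delta(P_1)=O(T)$. Apply Lemma~\ref{lem:stab} with $\theta=\max\{T,\delta(P_1)\}$. We obtain the root set $P\subseteq B$ of a pencil, with
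\begin{equation}\label{eq:P}
|P|\ge(1-2^{-T/3})|B|.
\end{equation}
Write $d=\dim P=p+O(T)$, $\delta=\delta(P)=O(T)$, and $d'=\codim\widehat P=k+1-d$. By (P2) and Lemma~\ref{lem:stab}, the number $\eta=|A_P|/(2d\,2^\delta)$ satisfies
\begin{equation}\label{eq:eta}
\eta\le\min\{1,\ 2^{-\delta}+o(1)\}.
\end{equation}

Take any column chain over $\widehat P$. We count the $X\in S^+$ by choosing $X|_{\widehat P}$ and then $X\beta_1,X\beta_2,\dots$. A step of width one has at most $|B|$ choices, as $B$ comes from a largest pencil. By Lemma~\ref{lem:K}(b), the number of choices in a step of width $w\ge2$ is at most
\begin{equation}\label{eq:wide}
\gamma(w)2^{p+O(t^2)}\le2^{-p/2}|B|^w .
\end{equation}
So Lemma~\ref{lem:restrict}(b) gives
\begin{equation}\label{eq:count}
|S^+|\le\Gamma\,|A_P|^d\,|B|^{d'}\,2^{O((t+\delta)^2)} .
\end{equation}

Put $\lambda=d-\delta$ and $\phi(x)=x(k+1-x)+x\log(2x)$. By~\eqref{eq:P} we have $|B|^{d'}\le2\cdot2^{\lambda d'}$. Moreover,
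\[
d\log|A_P|+\lambda d'=d\log\eta+d\log(2d)+\lambda(k+1-\lambda)+\delta^2=d\log\eta+\phi(\lambda)+O(T^2).
\]
The function $\phi$ attains its maximum at $k/2+o(k)$, and $\phi''\ge-2$. Rounding to the nearest integer therefore shows $\phi(\lambda)\le\log Z_{k+1}+1$. Hence
\begin{equation}\label{eq:final}
\log(|S^+|/\Gamma)\le\log Z_{k+1}+d\log\eta+O(T^2).
\end{equation}

\begin{theorem}\label{thm:upper}
Let $S\subseteq\Q^{n\times n}$ be a finite irreducible semigroup of minimum rank $r$, with $k=n-r\ge2$. If $r\ge2$ or $S$ is zero-free, then
\[
|S|\le\mu(r)\Bigl(\frac{Z_{k+1}}r\,2^{O(\log^{24}k)}+2^{O(k\log k)}\Bigr)\le\mu(r)\,2^{k^2/4+O(k\log k)} .
\]
\end{theorem}

\begin{proof}
Bounded $k$ was treated after~\eqref{eq:border}. For large $k$, either $|S^+|\le\Gamma2^{k^2/4}\le\Gamma Z_{k+1}$, or~\eqref{eq:final} holds with $\eta\le1$. Add the bound on $|S\setminus S^+|$ from Lemma~\ref{lem:corner}, and use~\eqref{eq:Z}.
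\end{proof}

\section{Lower bound}\label{sec:lower}

Let $G\le\mathrm{GL}_r(\Q)$ be any finite irreducible group containing a reflection $s$, with mirror $H$ and root $v$. Write $G_v$ for the stabiliser of $v$. Let $B$ be a finite symmetric set spanning a space $V'$ of dimension $k+1$, and suppose that $B^\vee$ spans the dual space. Put $V=H\oplus V'$. For $b\in B$ and $a\in B^\vee$ define $\beta_b\colon\Q^r\to V$ and $\alpha_a\colon V\to\Q^r$ by
\[
\beta_b(y+\lambda v)=y+\lambda b,\qquad\alpha_a(y+z)=y+a(z)v\qquad(y\in H,\ z\in V',\ \lambda\in\Q).
\]
Let
\[
S(G,v,B)=\{0\}\cup\{g|_H\oplus Y:g\in G_v,\ Y\in\End B\}\cup\{\beta_bg\alpha_a:b\in B,\ g\in G,\ a\in B^\vee\}.
\]

\begin{proposition}\label{prop:construction}
The nonzero elements of $S(G,v,B)$ form an irreducible semigroup of minimum rank $r$, and
\[
|S(G,v,B)|=1+|G_v||\End B|+\tfrac14|B||B^\vee|\bigl(|G|-2|G_v|\bigr).
\]
\end{proposition}

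\begin{proof}
Closure follows from the relations
\[
\alpha_a\beta_b\in\{I,s\},\qquad(g|_H\oplus Y)\beta_b=\beta_{Yb}\,g,\qquad\alpha_a(g|_H\oplus Y)=g\,\alpha_{aY}.
\]
All nonzero elements have rank at least $r$, and $\beta_b\alpha_a$ has rank $r$. If $x\ne0$, then some $\alpha_ax$ is nonzero. So $G\alpha_ax$ spans $\Q^r$, and the vectors $\beta_bg\alpha_ax$ span $V$. This proves irreducibility.

The matrix $\beta_bg\alpha_a$ lies in the second set if $gv=\pm v$. Otherwise it does not preserve $H$. Its image determines $\pm b$, and its kernel determines $\pm a$. Since $\beta_{-b}=\beta_bs$ and $\alpha_{-a}=s\alpha_a$, the count follows.
\end{proof}

\begin{lemma}\label{lem:Z}
We have $|B_{p,q}^\vee|=2p\,2^q$ and $|\End B_{p,q}|=Z(p,q)$.
\end{lemma}

\begin{proof}
By (S2), $B_{p,q}^\vee$ consists of the forms $(x,w)\mapsto\pm x_i+\sum_j\pm w_j$. An element $Y\in\End B_{p,q}$ has $2^p+2q$ independent choices for each $Ye_j$. It remains to count its restrictions to $\Q^p$.

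There are $(2p)^p$ restrictions that map the cube into itself. For any other restriction, some $f=w_j\circ Y$ is nonzero on $\Q^p$. Let $a\in B_{p,q}^\vee$, and obtain $a'$ by changing the sign of $w_j$ in $a$. On $\Q^p$, the forms $aY$ and $a'Y$ are signed coordinates with difference $\pm2f$. So $f$ involves at most two variables, and $aY$ is one of them up to sign. Hence the restriction depends on at most two variables.

There are $2pq$ such restrictions depending on exactly one variable. A restriction depending on exactly two given variables is specified by the images $b,b'$ of $(1,1)$ and $(1,-1)$. Here $b'\ne\pm b$, and $b,b'$ are not both in the cube. This gives $(2^p+2q)^2-4^p-4q=4q(2^p+q-1)$ choices for each of the $\binom p2$ pairs of variables.
\end{proof}

Without the restrictions depending on two variables, $\End B_{p,q}$ is the transpose of the signed block semigroup of~\cite[Section~8.1]{KR} with one block of size $p$ and $q$ singletons.

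We next optimise the group. Let $\Phi_r$ be the root system $\mathsf A_1^r$, except that $\Phi_2=\mathsf A_2$, $\Phi_4=\mathsf D_4$ and $\Phi_8=\mathsf E_8$. Put $G_r=\Aut\Phi_r$ and fix $v_r\in\Phi_r$. Thus $G_r$ is the signed permutation group, or the Weyl group of type $\mathsf G_2$, $\mathsf F_4$ or $\mathsf E_8$. It is irreducible and transitive on $\Phi_r$. We have $|\Phi_r|=\nu_r$ and $|G_r|=c_r\nu_r$. So the right-hand side of~\eqref{eq:main} is the largest size of a semigroup $S(G_r,v_r,B_{p,q})$ with $p+q=k+1$. In particular, $M(n,r)\ge c_rZ_{k+1}$ for all $n$ and $r$.

\begin{lemma}\label{lem:roots}
For every pair $(G,v)$ as above, $|G_v|\le c_r$. If $|G_v|>c_r/2$, then $(G,v)$ is conjugate to $(G_r,v_r)$, or else $r\in\{2,4\}$, $|G_v|=c_r$ and $|G|<|G_r|$.
\end{lemma}

\begin{proof}
The orbit $\Phi=Gv$ spans $\Q^r$. For $x\in\Phi$, the reflection $s_x$ with root $x$ lies in $G$. For $x,y\in\Phi$, the number $\lambda=2(x,y)/(x,x)$ is rational, and $\tr(s_xs_y)=r-4+\lambda^2$ is an integer. So $\lambda$ is an integer, and $\Phi$ is a root system with one root length.

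By transitivity, $\Phi=\Psi^m$ with $\Psi$ irreducible of some rank $\ell$. We have $|G_v|=|G|/|\Phi|$ and $G\le\Aut\Phi$, where $|\Aut\Phi|=|\Aut\Psi|^mm!$. Put
\[
\kappa=\frac{|\Aut\Psi|}{2^\ell\ell!},\qquad\rho_m=\frac{|\Aut\Phi|}{|\Phi|\,2^{r-1}(r-1)!}.
\]
Then $\rho_1=2\ell\kappa/|\Psi|$ and $\rho_{m+1}/\rho_m=\kappa\big/\binom{(m+1)\ell-1}{\ell-1}$. The classification of root systems~\cite[Chapter~VI]{Bou} gives
\[
\begin{array}{c|ccccccc}
\Psi&\mathsf A_1&\mathsf A_\ell\ (\ell\ge2)&\mathsf D_4&\mathsf D_\ell\ (\ell\ge5)&\mathsf E_6&\mathsf E_7&\mathsf E_8\\\hline
\kappa&1&(\ell+1)2^{1-\ell}&3&1&9/4&9/2&135/2\\
\rho_1&1&2^{2-\ell}&1&1/(\ell-1)&3/8&1/2&9/2
\end{array}
\]
So $\rho_m=1$ for $\Phi=\mathsf A_1^r,\mathsf A_2,\mathsf D_4$, and $\rho_m=9/2$ for $\Phi=\mathsf E_8$. In all other cases $\rho_m\le1/2$. The lemma follows, since a proper subgroup of $\Aut\Phi$ has index at least two.
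\end{proof}

When $r$ is very close to $n$, a different construction is better.

\begin{proposition}\label{prop:fail}
If $r>k\ge1$, then $M(n,r)\ge2^{k+1}k!\cdot2^rr!$. Consequently, for fixed $\varepsilon>0$ and large $n$, formula~\eqref{eq:main} fails whenever $2\le n-r\le(2-\varepsilon)\sqrt{\log n}$.
\end{proposition}

\begin{proof}
Let $G$ be the signed permutation group of degree $r$, and let $V=\Q^r\oplus\Q^k$. Write $x\in\Q^r$ as $(x',x'')$ with $x'\in\Q^k$. For a signed permutation $h$ of degree $k$, put $\beta_hx=(x,hx')$. Put $\alpha_0(x,z)=x$ and $\alpha_1(x,z)=(z,x'')$. All $\alpha_i\beta_h$ lie in $G$. As in Proposition~\ref{prop:construction}, the matrices $\beta_hg\alpha_i$ are distinct and form an irreducible semigroup of minimum rank $r$.

In the stated range, $Z_{k+1}/r\to0$ as $n\to\infty$ by~\eqref{eq:Z}. Also $p\,2^q(2^{p-1}+q)\le(k+1)2^k$. So the right-hand side of~\eqref{eq:main} is at most $((k+1)2^k+1)\,2^rr!$ for large $n$. For $k\ge2$ this is less than $2^{k+1}k!\cdot2^rr!$.
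\end{proof}

\section{The exact maximum}\label{sec:exact}

Fix $\varepsilon>0$, let $n$ be large, and let $k=n-r\ge(2+\varepsilon)\sqrt{\log n}$. Let $S$ be largest among the finite irreducible semigroups of minimum rank $r$ that satisfy~$(*)$. We allow $r=1$. Let $G$ be the group of $S$, and write $Z=Z_{k+1}$.

By Section~\ref{sec:lower}, $|S|\ge c_rZ$. Friedland's theorem gives $|G|=O(rc_r)$, so $\Gamma=O(c_r)$. Since $\log r\le k^2/(2+\varepsilon)^2$,
\begin{equation}\label{eq:negligible}
|G|\,2^{O(k\log k)}=o(c_rZ).
\end{equation}
Lemma~\ref{lem:corner} now gives $|S^+|=\Omega(\Gamma Z)$. So Section~\ref{sec:pencils} applies, after a transposition if necessary. We keep the notation of Section~\ref{sub:count}.

By~\eqref{eq:final}, $\eta=1-o(1)$. Then~\eqref{eq:eta} gives $\delta=o(1)$, and so $d=p+O(t)$. In coordinates chosen from $A_P$, the set $P$ is almost all of $\{\pm1\}^d$. By (S2),
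\[
A_P=P^\vee=\{\pm x_1,\dots,\pm x_d\}.
\]
Moreover,
\begin{equation}\label{eq:tight}
(2d)^d|B|^{d'}\le2\,(2d\,2^{d'})^d\le2Z.
\end{equation}
Thus the count~\eqref{eq:count} is sharp up to a factor $2^{O(t^2)}$. Any subset of $S^+$ on which that count can be reduced by a factor $2^{\Omega(k)}$ has size $o(|S^+|)$. In particular, by~\eqref{eq:wide}, every column chain over $\widehat P$ has all its widths equal to one.

\subsection{Splitting the space}
Let $\cF$ be the pencil with root set $B$. Let $H$, $v$ and $s$ be its mirror, root and reflection, and fix $\beta_0\in\cF$ with $\beta_0v\in P$. Being largest, $\cF$ contains every element of $\cB$ that agrees with $\beta_0$ on $H$.

\begin{lemma}\label{lem:split}
We have $\widehat B=V$.
\end{lemma}

\begin{proof}
Suppose not. Start a column chain over $\widehat P$ with elements of $\cF$ until $\widehat B$ is reached, and let $\beta'$ be the next element. Its width is one, so $\beta'H'\subseteq\widehat B$ for a hyperplane $H'$. We claim that some $X\in S^+$ has both of the following properties.
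\begin{itemize}
\item[(i)] $X$ has rank at least $d/4$ on $\spn P$.
\item[(ii)] $X\beta'$ lies in a pencil with mirror $H'$ and at least $2^{7d/8}$ elements.
\end{itemize}
If (i) fails, the forms $a_{\alpha_iX}$ involve fewer than $d/4$ coordinates. The factor $(|A_P|/2)^m=d^m$ in Lemma~\ref{lem:restrict}(b) then drops to $2^d(d/4)^m$. If (ii) fails, the step for $\beta'$ has fewer than $2^{7d/8}$ choices. Both savings are $2^{\Omega(k)}$, which proves the claim.

Let $P'$ and $v'$ be the root set and root of the pencil in (ii). Lemma~\ref{lem:K}(c) and (S1) give $\dim(\spn{P'}\cap K)\ge7d/8-O(t)$. Lemma~\ref{lem:restrict}(a) gives $\dim(X\spn P\cap K)\ge d/4-O(t)$. Since $\dim K=d+O(t)$, there is a nonzero $z\in\spn{P'}\cap X\spn P$.

Choose $\alpha\in\cA$ with $\alpha z\ne0$, and put $g=\alpha X\beta_0$ and $g'=\alpha X\beta'$. By~\eqref{eq:pencil} for the two pencils, $g,g'\in G$, and both $gv$ and $g'v'$ are parallel to $\alpha z$. Taking orthogonal complements gives $gH=g'H'$.

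Let $x\in H'$, and write $\beta'x=\beta_0y+z'$ with $y\in H$ and $z'\in\spn B$. Applying $\alpha X$ shows that $g'x-gy\in gH\cap\Q gv=0$. In particular, $|x|=|y|$. For every $\tilde\alpha\in\cA$ with $\tilde\alpha\beta_0\ne0$, equation~\eqref{eq:pencil} gives
\[
|x|^2\ge|\tilde\alpha\beta'x|^2=|y|^2+|\tilde\alpha z'|^2 .
\]
So $\tilde\alpha z'=0$. This also holds when $\tilde\alpha\beta_0=0$. Hence $z'=0$.

It follows that $\beta'(g')^{-1}g$ agrees with $\beta_0$ on $H$, and so lies in $\cF$. Then $\im\beta'\subseteq\widehat B$, a contradiction.
\end{proof}

Identify $\beta_0H$ with $H$, and put $V'=\spn B$. Then $V=H\oplus V'$, and $\cF=\{\beta_b:b\in B\}$ in the notation of Section~\ref{sec:lower}.

\begin{lemma}\label{lem:hull}
We have $S\cup\{0\}=S(G,v,B)$ and $|\End B|\ge(1-o(1))Z$.
\end{lemma}

\begin{proof}
By~\eqref{eq:pencil}, the nonzero elements of $\cA$ are the $g\alpha_a$ with $g\in G$ and $a\in A_B$. Let $\beta\in\cB$ be nonzero. The products $\alpha_a\beta$, for $a\in A_B$, are congruent modulo $\Q v$ and not all zero. By the dual of Lemma~\ref{lem:gamma}, they lie in $\{g,sg\}$ for some $g\in G$. So $\beta g^{-1}$ is the identity on $H$, and $\beta=\beta_bg$ for some $b\in B$.

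Let $X\in S$ be nonzero. The products $X\beta_b$ agree on $H$ and are not all zero. By~$(*)$, none is zero. Write $X\beta_0=\beta_{b'}g$.

Suppose $gH=H$. Changing the sign of $b'$ if necessary, we may assume $g\in G_v$. Then every $X\beta_bg^{-1}$ lies in $\cF$. So $X=g|_H\oplus Y$ with $Y\in\End B$.

Suppose $gH\ne H$. Then the projection of $XH$ to $V'$ is $\Q b'$. So every $X\beta_b$ lies in $\beta_{b'}G$, and $\im X=\im\beta_{b'}$. For $a\in A_B$ with $a(b')=1$ we get $X=\beta_{b'}(\alpha_aX)$, where $\alpha_aX\in\cA$.

Thus $S\subseteq S(G,v,B)$, and maximality gives the stated equality. The bound on $|\End B|$ follows from $|S|\ge c_rZ$, Proposition~\ref{prop:construction}, Lemma~\ref{lem:roots} and~\eqref{eq:negligible}.
\end{proof}

\subsection{Identifying $B$}
Put $V_1=\spn P=\Q^d$. Choose $e_1,\dots,e_{d'}\in B$ forming a basis of $V'$ modulo $V_1$, and use them to write $V'=\Q^d\oplus\Q^{d'}$. Then $B^\vee\subseteq B_{d,d'}^\vee$. Choose $a_1,\dots,a_d\in A_B$ extending $x_1,\dots,x_d$.

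\begin{lemma}\label{lem:identify}
We have $B\subseteq B_{d,d'}$, $B^\vee=B_{d,d'}^\vee$ and $\End B\subseteq\End B_{d,d'}$.
\end{lemma}

\begin{proof}
Let $Y\in\End B$. For $a\in B^\vee$ we have $aY\in B^\vee$, so $aY|_{V_1}$ is one of the $2d$ signed coordinates. We first show that
\begin{equation}\label{eq:dagger}
\text{given $a_1Y|_{V_1},\dots,a_dY|_{V_1}$, there are at most $2^{O(t^2)}$ possibilities for $Y|_{V_1}$.}
\end{equation}
The matrix $X=I\oplus Y$ lies in $S$, and $X\beta_0\in\cF$. So $\alpha_0X\beta_0$ has at most two values. Lemma~\ref{lem:restrict}(a) leaves $2^{O(t^2)}$ possibilities for $Y|_{V_1}$ modulo $K$. By Lemma~\ref{lem:K}(c), $\dim(K\cap V_1)\ge d-O(t)$. So the common kernel of the $a_i$ in $K\cap V'$ has dimension $O(t)$. It therefore suffices to know $aY|_{V_1}$ for $O(t)$ further forms $a\in B^\vee$. This proves~\eqref{eq:dagger}.

Call $Y$ \emph{typical} if it has rank at least $d/4$ on $V_1$ and all $Ye_j$ lie in $V_1$. If the rank condition fails, the forms $a_iY|_{V_1}$ have at most $2^d(d/2)^d$ joint values. By~\eqref{eq:P}, $|B\setminus V_1|\le2^{-T/3}|B|$. Using~\eqref{eq:dagger} and~\eqref{eq:tight}, the number of atypical $Y$ is at most
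\[
\bigl(2^{-d}+d'2^{-T/3}\bigr)(2d)^d|B|^{d'}2^{O(t^2)}=o(Z).
\]
So at least $(1-o(1))Z\ge(1-o(1))(2d\,2^{d'})^d$ maps are typical.

A typical $Y$ is determined by $a_1Y,\dots,a_dY$ and $Y|_{V_1}$. By~\eqref{eq:dagger}, there are at most $|B^\vee|^d2^{O(t^2)}$ of them. Hence $|B^\vee|\ge(1-o(1))\,2d\,2^{d'}$.

Call an index $i$ \emph{dense} if $x_i$ has more than $\frac34\,2^{d'}$ extensions in $B^\vee$. All but $o(d)$ indices are dense. Let $(x,w)\in B$ with $w\ne0$. By (S2), applied to the signs in these extensions,
\begin{equation}\label{eq:dense}
\text{$w=\pm e_j$ for some $j$, and $x_i=0$ for every dense $i$.}
\end{equation}
So $|B\setminus V_1|\le2^{o(d)}$ by (S1).

If $YV_1\not\subseteq V_1$, then $Y$ maps at least $|P|-2^{d-1}\ge2^{d-2}$ points of $P$ into $B\setminus V_1$. By (S1), its rank on $V_1$ is then $o(d)$. Thus every typical $Y$ has image in $V_1$, and is determined by $a_1Y,\dots,a_dY$ alone. This gives the stronger inequality
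\[
|B^\vee|^d\ge(1-o(1))(2d\,2^{d'})^d .
\]
A single index that is not dense would give $|B^\vee|\le(1-\frac1{4d})\,2d\,2^{d'}$, contradicting it. So all indices are dense.

Now~\eqref{eq:dense} shows $B\subseteq B_{d,d'}$, and hence $B^\vee=B_{d,d'}^\vee$. The same use of (S2) shows that $B_{d,d'}$ contains every vector on which all forms in $B^\vee$ equal $\pm1$. Each $Y\in\End B$ satisfies $B^\vee Y\subseteq B^\vee$, so it maps $B_{d,d'}$ into itself.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:exact}
For every $\varepsilon>0$ there is $n_0$ such that formula~\eqref{eq:main} holds for all $n\ge n_0$ and all $r$ with $2\le r\le n-(2+\varepsilon)\sqrt{\log n}$. Up to conjugation and transposition, the extremal semigroups are exactly the $S(G_r,v_r,B_{p,q})$ for which $(p,q)$ attains the maximum in~\eqref{eq:main}.
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:hull} and~\ref{lem:identify} and maximality give $S\cup\{0\}=S(G,v,B_{d,d'})$. By Proposition~\ref{prop:construction} and~\eqref{eq:negligible},
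\[
c_rZ\le|S|\le|G_v|Z+o(c_rZ).
\]
So $|G_v|>c_r/2$, and Lemma~\ref{lem:roots} applies. In its second alternative, replacing $(G,v)$ by $(G_r,v_r)$ would give a larger semigroup. Hence $(G,v)$ is conjugate to $(G_r,v_r)$. Proposition~\ref{prop:construction} and Lemma~\ref{lem:Z} give the formula.
\end{proof}

\begin{theorem}\label{thm:zerofree}
For large $n$, a zero-free finite irreducible semigroup in $\Q^{n\times n}$ has at most $Z_n$ elements. Up to conjugation and transposition, equality holds exactly for the monoids $\End B_{p,q}$ with $p+q=n$ and $Z(p,q)=Z_n$.
\end{theorem}

\begin{proof}
For minimum rank one, Lemmas~\ref{lem:hull} and~\ref{lem:identify} show that a largest such semigroup is $\End B_{d,d'}$ or its transpose. For $r\ge2$, Theorem~\ref{thm:upper} gives
\[
\log|S|\le\log Z_{k+1}+O(r\log n+\log^{24}n).
\]
This also holds for $k\le1$, where $|S|=O(|G|)$. By~\eqref{eq:Z}, $\log Z_n-\log Z_{k+1}\ge(r-1)n/4-O(\log^2n)$. So $|S|<Z_n$ for large $n$.
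\end{proof}

\section{Conclusions and open problems}

For large $n$ we have determined $M(n,r)$ for all $r\ge2$ except the last $(2+o(1))\sqrt{\log n}$ ranks. For those ranks we have only bounds. When $2\le k\le(2-\varepsilon)\sqrt{\log n}$, Theorem~\ref{thm:upper} and Proposition~\ref{prop:fail} give
\[
2^{k+1}k!\cdot2^rr!\le M(n,r)\le2^{O(k\log k)}\mu(r).
\]
Is the lower bound asymptotically exact?

We have not made the thresholds on $n$ explicit, and our results do not improve on $3^{n^2}$ in small dimensions. It would be interesting to know the least $n$ from which Theorem~\ref{thm:zerofree} holds. A proof of Proposition~\ref{prop:container} that avoids the reverse Minkowski theorem might help with this.

\end{document}
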